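\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\R}{\mathbb R}
\newcommand{\bk}{\mathbf k}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Topological protection in body-attitude coordination}
\author{Claude}
\date{Autonomous unpublished manuscript}

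\begin{document}
\maketitle

\begin{abstract}
Self-propelled rigid bodies that align their attitudes can form twisted states, called helical waves and milling orbits. Degond, Diez and Na asked whether these states are topologically protected. We answer this question for the kinetic model and for the particle system, when the pitch of the twist is large compared with the mean free path. In a periodic cube of dimension three, the helical wave with one turn is asymptotically stable at every noise level. The milling orbit has the same topology and is always unstable. With $N$ agents, their lifetimes are respectively exponential and logarithmic in $N$. For waves with several turns in an elongated box, we find the exact stability threshold for the sensing radius. Below it, even waves that are homotopic to a uniform flock are stable. At high noise, helical waves are stable in the whole space if the sensing radius is small enough. In dimension $n\ge4$, every wave with two or more turns is linearly unstable.
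\end{abstract}

\section{Introduction}

Groups of self-propelled agents can organize over distances much larger than the range at which they perceive each other. The reference model for this is due to Vicsek and collaborators \cite{Vic}. Its agents move at constant speed and align their headings, up to noise. In the body-attitude model \cite{DFM,DFMT1}, each agent carries a whole orthonormal frame. It moves along the first vector of this frame and aligns the frame with those of its neighbors. The purpose of this model is to find out which collective states become possible when the internal variable has a richer geometry.

The model has been studied at three levels. A mean-field limit for a variant of the particle system is proved in \cite{Diez}. Spatially homogeneous kinetic solutions are analyzed in \cite{DDFM}. The fluid model, called Self-Organized Hydrodynamics for Body orientation (SOHB), is derived formally in \cite{DFM,DFMT1} in dimension three and in \cite{DDF,DF} in every dimension. Its hyperbolicity in dimension three is proved in \cite{DFMT2}.

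Degond, Diez and Na \cite{DDN} discovered explicit SOHB solutions whose attitude field winds around the rotation group. The two basic ones are the helical wave and the milling orbit. In their simulations, the particles follow such a state for some time and may then leave it. Section 5 of \cite{DDN} asks whether these two states are topologically protected. The study of the topology of solutions is also among the problems left open in \cite{DDF}. To our knowledge, the evidence has so far been numerical.

Topology suggests an answer. For $n\ge3$, the fundamental group of $\SO_n$ is $\mathbb Z/2\mathbb Z$. One full turn cannot be undone, but two can, by Dirac's belt trick. For immobile agents, the dynamics follows this rule. Rings of phase oscillators have many stable twists \cite{WSG,MW}, whereas on rings of rotation matrices, twists with more than one turn are never stable \cite{DeV}.

We show that self-propulsion breaks this rule in both directions. A non-contractible state, the milling orbit, is unstable. Helical waves with any number of turns, including contractible ones, can be stable. This second effect is specific to dimension three, where the belt trick cannot be performed without changing the directions of motion. It has an equilibrium analog in the stability of superflow in helium-3 \cite{BHM}.

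The stability theorems that we know for spatially inhomogeneous kinetic equations of Vicsek type concern constant states below or near the onset of order \cite{MSW,BF}. The states considered here are not local equilibria. We reduce their linearization to a $4\times4$ matrix by the classical low-frequency expansion \cite{EP,Kato}. The first-order part of this matrix, which corresponds to the SOHB level, is neutral. The main work is to determine the sign of the second-order part for all wave vectors and all noise levels.

Section \ref{s:model} presents the models and the twisted states. The results are stated and discussed in Section \ref{s:main} and proved in Section \ref{s:proof}. Section \ref{s:concl} gives some perspectives. The computations with the von Mises distribution are collected in the appendices.

\section{Modelling context}\label{s:model}

\subsection{The particle system}

We use the model of \cite{DFMT1,DDF}, in units where the speed and the jump rate equal one. The unit of length is thus the mean free path. The spatial domain $\Omega$ is a periodic box, unless stated otherwise. For $\kappa>0$ and $\Theta\in\SO_n$, the von Mises density with respect to the Haar measure is
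\[
M_\Theta(A)=Z^{-1}\exp(\kappa\,\Theta\cdot A),\qquad \Theta\cdot A=\Tr(\Theta^TA).
\]
Small $\kappa$ means high noise. The sensing kernel $K$ is a radial probability measure on $\R^n$ with compact support. We set
\[
\gamma=\frac1{2n}\int|x|^2K(dx),\qquad\text{so that}\qquad \hat K(\bk)=1-\gamma|\bk|^2+O(|\bk|^4).
\]
For the uniform measure on a ball of radius $R_0$ in $\R^3$, we have $\gamma=R_0^2/10$.

Agent $j\in\{1,\dots,N\}$ has position $X_j$, attitude $A_j\in\SO_n$ and velocity $A_je_1$. At the times of an independent Poisson clock of rate one, it draws a new attitude from $M_{\Theta_j}$. Here $\Theta_j$ maximizes $A\mapsto A\cdot\sum_iK(X_j-X_i)A_i$ on $\SO_n$, and ties are broken by any measurable rule. For the particle system, $K$ is assumed to have a smooth density, and it is periodized.

\subsection{The kinetic equation}

The associated kinetic equation is
\begin{equation}\label{kin}
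\partial_tf+Ae_1\cdot\nabla_xf=\rho_fM_{\Theta_f}-f,\qquad \rho_f=\int f\,dA,\quad J_f=\int Af\,dA,
\end{equation}
where $\Theta_f$ is the rotation in the polar decomposition of $K*J_f$. For $K=\delta_0$, this is the BGK equation whose hydrodynamic limit is derived in \cite{DDF}. For other kernels, we keep the local density $\rho_f$ in the gain term, because agents do not change position when they jump.

\subsection{Helical waves and milling orbits}

We write $M=M_{\mathrm{Id}}$ and $\av g=\int g(B)M(B)\,dB$. On $\SO_n$ we consider the functions $v=Be_1$ and $s_{ij}=(B_{ij}-B_{ji})/2$. We define
\[
\sigma^2=\av{s_{32}^2},\quad \mathsf E\,G=\sigma^{-2}\av{s_{32}^2\,G(v_1)},\quad
c_1=\av{v_1},\quad c_2=\mathsf E\,v_1,\quad W=\mathsf E(v_1-c_2)^2 .
\]
For $n=3$ we also set $c_4=(1-c_2)/2$. Then $c_1,c_2,c_4$ are the SOHB coefficients of \cite{DDF}, and Appendix \ref{a:mom} gives
\begin{equation}\label{coef}
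c_4=\tfrac25\vartheta_1,\qquad W=\tfrac{32}{35}\vartheta_2-\tfrac{16}{25}\vartheta_1^2,\qquad \tfrac{12}5c_4^2\le W\le4c_4^2 .
\end{equation}
Here $\vartheta_j$ is the $j$-th moment of the probability density on $[0,1]$ proportional to $\vartheta^{3/2}(1-\vartheta)^{1/2}e^{-4\kappa\vartheta}$. In particular, $W\to3/20$ as $\kappa\to0$.

Let $E=e_3\otimes e_2-e_2\otimes e_3$ and $R(\theta)=e^{\theta E}$. The map $A\mapsto AR(\theta)$ rolls a body without changing its velocity. It is a symmetry of the model. For $n=3$, let $E'=e_1\otimes e_3-e_3\otimes e_1$ be the generator of rotations about $e_2$.

\begin{proposition}\label{p:exist}
For small $\xi>0$, Eq. \eqref{kin} has smooth positive solutions $\bar f$ with $\rho_{\bar f}=1$ and
\begin{align*}
\Theta_{\bar f}&=R(\xi x_1-\omega t),&\omega&=c_2\xi+O(\xi^3)&&\text{(helical wave, $n\ge3$)},\\
\Theta_{\bar f}&=e^{\xi x_2E'}R(\omega t),&\omega&=-c_4\xi+O(\xi^2)&&\text{(milling orbit, $n=3$)}.
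\end{align*}
\end{proposition}

These are the kinetic counterparts of the SOHB solutions of \cite{DDN}. Their pitch is $2\pi/\xi$, so small $\xi$ is the hydrodynamic regime. The state has $\ell$ turns if the side of $\Omega$ in the direction of the twist is $2\pi\ell/\xi$. In both cases, the attitude field is homotopic to a constant exactly when $\ell$ is even.

\section{Main results and discussion}\label{s:main}

Let $n=3$, and write $H^s$ for $H^s(\Omega\times\SO_3)$. Let $\cO$ be the set of all translates and rolls of $\bar f(0)$. It contains $\bar f(t)$ for all $t$.

We call $\bar f$ \emph{stable} if every datum $f_0$ of the same mass, close enough to $\bar f(0)$ in $H^2$, gives a global solution such that, for some $\theta$,
\[
\|f(t)-\bar f(t,\cdot,\cdot\,R(\theta))\|_{H^2}\le Ce^{-ct}\|f_0-\bar f(0)\|_{H^2}.
\]
The constants $C,c>0$ do not depend on $f_0$. We call $\bar f$ \emph{unstable} if there are positive data of the same mass, arbitrarily close to $\bar f(0)$, whose solutions leave a fixed neighborhood of $\cO$.

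\begin{theorem}[All noise levels]\label{t:box}
Let $n=3$ and $\kappa>0$. Fix an integer $\ell\ge1$ and $a_2,a_3\in(0,1]$. Let $\Omega$ have sides $\frac{2\pi}\xi(\ell,a_2,a_3)$. Define
\[
\gamma_1=\infty,\qquad \gamma_\ell=W\ \ (\ell\text{ even}),\qquad
\gamma_\ell=W+\frac{4(W-c_4^2)}{\ell^2-1}\ \ (\ell\ge3\text{ odd}).
\]
For all sufficiently small $\xi$, the helical wave is stable if $\gamma<\gamma_\ell$ and unstable if $\gamma>\gamma_\ell$. In particular, the wave with one turn in a cube is stable for every $\kappa$ and every $K$.
\end{theorem}

\begin{theorem}[Wide domains]\label{t:bulk}
Let $n=3$.

(i) Suppose $\gamma<3/20$. There is $\kappa_0(\gamma)>0$ with the following property. For $0<\kappa<\kappa_0$ and $0<\xi<\xi_0(\kappa,K)$, the helical wave is stable in every box in which it is periodic. On $\Omega=\R^3$, if $f_0-\bar f(0)$ has a small enough norm $\eta$ in $H^2\cap L^1_xL^2_A$, then the solution is global and
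\[
\|f(t)-\bar f(t)\|_{H^2}\le C\eta\,(1+t)^{-3/4}.
\]

(ii) If $\kappa$ is large and $\ell\ge\ell_1(\kappa,\gamma)$, the helical wave with $\ell$ turns in a cube is unstable for all sufficiently small $\xi$.
\end{theorem}

\begin{theorem}[Unprotected states]\label{t:unst}
Let $\kappa>0$ and $K$ be arbitrary.

(i) For $n=3$ and small $\xi$, the milling orbit is unstable. Its linearization has a mode with growth rate $(W-c_4^2)\xi^2+O(\xi^3)$.

(ii) For $n\ge4$, $\ell\ge2$ and small $\xi$, the linearization at the helical wave with $\ell$ turns has exponentially growing solutions.
\end{theorem}

For the particle system, we draw the initial states independently with density $\bar f(0)/|\Omega|$. We set
\[
f^N=\frac{|\Omega|}N\sum_j\delta_{(X_j,A_j)},\qquad T^N_\delta=\inf\{t:\dist_{H^{-4}}(f^N(t),\cO)>\delta\}.
\]
For small $\delta$ and $t<T_\delta^N$, the attitude field sensed by the agents is uniformly close to that of an element of $\cO$.

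\begin{theorem}[Lifetimes]\label{t:part}
Let $n=3$ and let $K$ be smooth. Fix a box and a state covered by one of the preceding theorems.

(i) In the stable cases, for every small $\delta>0$ there are $c,C>0$ such that
\[
\lim_{N\to\infty}\mathbb P\big(e^{cN}\le T_\delta^N\le e^{CN}\big)=1 .
\]

(ii) In the unstable cases, for every $\alpha>0$ there are $\delta,c,C>0$ such that
\[
\liminf_{N\to\infty}\mathbb P\big(c\log N\le T_\delta^N\le C\log N\big)\ge1-\alpha .
\]
\end{theorem}

Up to a rotation of the cube, the helical wave and the milling orbit with one turn are homotopic. The homotopy class therefore does not decide stability. By Theorem \ref{t:bulk}(i), a large cube can carry a number of stable time-periodic states proportional to its side. About half of them are topologically trivial.

The threshold in Theorem \ref{t:box} has a simple form. We will see that a tilt of the headings with wave number $k$ along the axis is damped at the rate
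\begin{equation}\label{tilt}
(3W-4c_4^2+\gamma)\Big(k\mp\frac\xi2\Big)^2+(W-\gamma)\frac{\xi^2}4,
\end{equation}
up to terms of third order. The modes $k=\pm\xi/2$ start the belt trick. The roll angle diffuses along the axis with coefficient $W+\gamma$, where $W$ comes from the motion of the agents and $\gamma$ from sensing at a distance. The belt trick is thus suppressed exactly when motion contributes more than sensing.

Theorem \ref{t:unst}(ii) shows the role of the dimension. The attitudes with a given heading form a copy of $\SO_{n-1}$. For $n=3$ this is a circle, so no twist can be undone at fixed headings. For $n\ge4$, the belt trick can be performed inside $\SO_{n-1}$, and the unstable mode that we find is of this kind.

\section{Proofs of the main results}\label{s:proof}

\subsection{The helical wave and its linearization}\label{s:lin}

Let $\cE\psi(B)=\frac d{d\theta}\psi(BR(\theta))|_{\theta=0}$. We have $\cE v=0$, $\cE M=-2\kappa s_{32}M$ and $\cE s_{32}=(B_{22}+B_{33})/2$. The measure $M\,dB$ is invariant under transposition and under conjugation by $\mathrm O_n$. Hence $\av{B\,G(v_1)}$ is diagonal, with equal entries from the second one on. Integration by parts gives
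\begin{equation}\label{ibp}
\av{B_{22}\,G(v_1)}=c_1\,\mathsf E\,G,\qquad c_1=2\kappa\sigma^2 .
\end{equation}

We pass to a moving frame by writing $f(t,x,A)=F(t,x,AR(\omega t-\xi x_1))$. Eq. \eqref{kin} becomes
\begin{equation}\label{mov}
\partial_tF+v\cdot\nabla_xF-(\xi v_1-\omega)\cE F+F=\cG(F):=\rho_FM_{U_F},
\end{equation}
where $U_F$ is the polar factor of $\Sigma_F(x)=\int J_F(x-x')R(-\xi x_1')K(dx')$. This equation is autonomous and translation invariant.

Let $\bar F=(1-(\xi v_1-\omega)\cE)^{-1}M$. This function is smooth and positive, and it has mass one. By \eqref{ibp}, $\Sigma_{\bar F}/c_1$ equals the identity outside the plane $(e_2,e_3)$. In this plane, it is the multiplication by the complex number
\[
\mu=\hat K(\xi e_1)\,\mathsf E\big(1+i(\xi v_1-\omega)\big)^{-1}.
\]
Put $\omega=\xi c$. Then $\mu$ is real if $\mathsf E[(v_1-c)/(1+\xi^2(v_1-c)^2)]=0$. The implicit function theorem gives an analytic solution $c=c_2+O(\xi^2)$, for which
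\[
\mu=1-(W+\gamma)\xi^2+O(\xi^4).
\]
Thus $U_{\bar F}=\mathrm{Id}$ and $\bar F$ is stationary. This proves Proposition \ref{p:exist} for helical waves.

Let $L$ be the linearization of \eqref{mov} at $\bar F$. The variation $P$ of the polar factor in the direction $g$ solves $P\Sigma_{\bar F}+\Sigma_{\bar F}P=\Sigma_g-\Sigma_g^T$. Let $\mu_{ij}$ be the mean of the $i$-th and $j$-th entries of $(1,\mu,\mu,1,\dots,1)$. We obtain
\begin{equation}\label{DG}
\cA g:=D\cG(\bar F)g=M\Big(\rho_g+\sum_{i>j}\frac{s_{ij}(\Sigma_g)}{\sigma^2\mu_{ij}}\,s_{ij}\Big).
\end{equation}

It is convenient to let $L$ act on test functions. Let $\cY\subset L^2(\SO_n;\mathbb C)$ be the sum of the eigenspaces of $\cE$ with eigenvalues $0,\pm i$. We give it the inner product $(\psi,\chi)=\sigma^{-2}\av{\psi\bar\chi}$. This space contains the matrix entries and is preserved by multiplication by functions of $v$. The functions $\sigma$ and $s_{ij}$, $i>j$, are orthonormal. Let $\cH$ be their span, $\Pi$ the orthogonal projection onto $\cH$, and $\Pi^\perp=1-\Pi$. If $\partial_tg=Lg$ and $\psi\in\cY$, the spatial Fourier transform satisfies $\frac d{dt}\int\hat g\psi\,dB=\int\hat g\,\cL\psi\,dB$. Here
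\begin{gather*}
\cL(\xi,\bk)=\Pi-1-X+\Gamma\Pi,\qquad X=i\bk\cdot v+(\xi v_1-\omega)\cE,\\
\Gamma1=0,\qquad \Gamma s_{ij}=\mu_{ij}^{-1}\int e^{-i\bk\cdot x'-\xi x_1'\cE}s_{ij}\,K(dx')-s_{ij}.
\end{gather*}
The operator $\cL$ is bounded on $\cY$ and analytic in $(\xi,\bk)$. Its eigenfunctions with eigenvalue in $\re z>-1$ are smooth, since they satisfy $\psi=(1+z+X)^{-1}(1+\Gamma)\Pi\psi$.

In a box, we will establish one of the following two properties.
\begin{itemize}
\item[(S)] For all $\bk$ in the dual lattice, the spectrum of $\cL(\xi,\bk)$ lies in $\re z<0$, except for the eigenvalue $0$ at $\bk=0$, which has algebraic multiplicity two.
\item[(U)] The transpose of $L$ has a smooth eigenfunction with $\re z>0$.
\end{itemize}
Sections \ref{s:nonlin} and \ref{s:particles} deduce the nonlinear and probabilistic statements from these properties.

\subsection{Reduction to a matrix}

\begin{lemma}\label{l:high}
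For every $k_0>0$ there are $C,c>0$ such that $\|e^{t\cL(\xi,\bk)}\|\le Ce^{-ct}$ for all $|\bk|\ge k_0$ and all small $\xi$.
\end{lemma}

\begin{proof}
We have $\cL(\xi,\bk)-\cL(0,\bk)=O(\xi)$ uniformly in $\bk$, so we may take $\xi=0$. Then $\cL=-i\bk\cdot v-\mathcal C$, where $\mathcal C$ is self-adjoint and $\Pi^\perp\le\mathcal C\le2$. Let $\psi_t=e^{t\cL}\psi_0$, with $\|\psi_0\|=1$ and $\|\psi_1\|^2=1-\eta$. Then $\int_0^1(\mathcal C\psi_t,\psi_t)dt=\eta/2$. Duhamel's formula gives $\|\psi_t-e^{-it\bk\cdot v}\psi_0\|^2\le\eta$ on $[0,1]$. Therefore
\[
1-(P_\bk\psi_0,\psi_0)\le3\eta,\qquad P_\bk=\int_0^1e^{it\bk\cdot v}\,\Pi\,e^{-it\bk\cdot v}dt .
\]
The operator $P_\bk$ is compact and continuous in $\bk$. Its norm is less than one for $\bk\ne0$, because the functions $e^{-it\bk\cdot v}\psi_0$ cannot all lie in the finite-dimensional space $\cH$. Its Hilbert--Schmidt norm tends to zero as $|\bk|\to\infty$, because Fourier transforms of smooth densities on the sphere do. Hence $\eta$ is bounded below.
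\end{proof}

Let now $\epsilon=|\xi|+|\bk|$ be small. Then $\cL$ is a small perturbation of $\Pi-1$. By analytic perturbation theory \cite{Kato}, $\cY$ splits into two invariant subspaces with uniformly bounded projections. On one of them, $e^{t\cL}=O(e^{-t/2})$. The other is a graph $\{h+\mathcal Vh:h\in\cH\}$ with $\Pi\mathcal V=0$. On it, $\cL$ is represented by an analytic matrix $\cM(\xi,\bk)$ acting on $\cH$. Invariance gives $\mathcal V=-\Pi^\perp X\Pi+O(\epsilon^2)$. Since $\Gamma=O(\epsilon^2)$, we find
\begin{equation}\label{red}
\cM=-\Pi X\Pi+\Pi X\Pi^\perp X\Pi+\Pi\Gamma+O(\epsilon^3).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:unst}(ii)]
Take $\bk=ke_1$ with $k=\xi/\ell$, and $h=s_{42}+is_{43}$. The matrix $\cM$ commutes with conjugation by $R(\theta)$ and by the reflections $e_j\mapsto-e_j$, $j\notin\{2,3\}$. These symmetries single out the line $\mathbb Ch$ in $\cH$, so $h$ is an eigenvector.

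Write $h=h'+h''$, where $2h'=B_{42}+iB_{43}$ and $2h''=-B_{24}-iB_{34}$. Then $\cE h'=-ih'$ and $\cE h''=0$. Up to $O(\xi^3)$, the operator $X-ikc_2$ multiplies $h'$ by $i(k-\xi)(v_1-c_2)$ and $h''$ by $ik(v_1-c_2)$. By transposition,
\[
(G(v_1)h',h)=(G(v_1)h'',h)=\tfrac12\|h\|^2\,\mathsf E\,G .
\]
By \eqref{red}, the real part of the eigenvalue is
\[
\tfrac12(W+\gamma)\big(\xi^2-k^2-(k-\xi)^2\big)+O(\xi^3)=(W+\gamma)k(\xi-k)+O(\xi^3).
\]
This is positive for $\ell\ge2$ and small $\xi$.
\end{proof}

From now on $n=3$, and $(s_1,s_2,s_3)=(s_{32},s_{13},s_{21})$. By rotation about $e_1$, we may assume $\bk=(k,q,0)$ with $q\ge0$. We use the orthonormal coordinates
\[
h=\sigma r+p\,s_3-i\,(u\,s_2+\phi\,s_1).
\]
Here $r$ corresponds to the density, $(p,u)$ to the tilt and $\phi$ to the roll. We set $m=2c_4$ and
\begin{gather*}
Y=W+m^2,\quad V=3W-m^2,\quad S=m-\tfrac78Y,\quad d=S+\tfrac18(3W+m^2),\\
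m_0=1-c_1,\quad V_0=\av{(v_1-c_1)^2},\quad d_0=\tfrac14\av{(B_{12}+B_{21})^2}.
\end{gather*}
Real quadratic forms are identified with their Hermitian extensions. The next lemma is proved in Appendix \ref{a:D}.

\begin{lemma}\label{l:D}
In the coordinates $(r,p,u,\phi)$, we have $\cM=-ik(1-2m)-iH+\cM_2+O(\epsilon^3)$, where
\[
H=\begin{pmatrix}(2m-m_0)k&\sigma q&0&0\\ \sigma q&0&c_4\xi&0\\0&c_4\xi&0&c_4q\\0&0&c_4q&mk\end{pmatrix}.
\]
The matrix $\cM_2$ is quadratic in $(\xi,k,q)$. Its Hermitian part is $-D$, where $D=D_0+\gamma D_1$ and
\begin{align*}
D_0={}&k^2\big[V_0r^2+W\phi^2+V(p^2+u^2)\big]+\xi^2(W-c_4^2)(p^2+u^2)\\
&+q^2\big[d_0r^2+d(\phi^2+u^2)+(3S+\tfrac18Y-\sigma^2)p^2\big]\\
&-kq\big[2\sigma(2m-m_0)rp+(2W-m^2)u\phi\big]\\
&-2\xi k\big[Vpu+2\kappa\sigma Wr\phi\big]+\xi q\big[2(d-W)p\phi-\sigma(m-2\kappa W)ru\big],\\
D_1={}&(k^2+q^2)(p^2+u^2+\phi^2)-2\xi k\,(pu+2\kappa\sigma r\phi).
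\end{align*}
\end{lemma}

On the axis, we also have exact information.

\begin{lemma}\label{l:axis}
For $q=0$, the matrix $\cM$ preserves the lines $\mathbb C(s_3\pm is_2)$, the line of constants and the plane $\mathrm{Span}\{1,s_1\}$. For $\bk=0$, it vanishes on this plane.
\end{lemma}

\begin{proof}
Conjugation by $R(\theta)$ commutes with $\cL$. This gives the first two lines and the plane. Functions of $v_1$ form a subspace preserved by $\cL$, and $\Pi$ maps them to constants. This gives the line of constants.

Eq. \eqref{mov} is invariant under rolls and under multiplication by positive constants, so $L\bar F=L\cE\bar F=0$. Integration against $\bar F$ or $\cE\bar F$ thus annihilates the range of $\cL(\xi,0)$. These two functionals are independent on the graph over $\mathrm{Span}\{1,s_1\}$, since they are so at $\xi=0$. The last claim follows.
\end{proof}

\subsection{The spectrum in Theorem \ref{t:box}}

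The form $D$ need not be positive. What matters is its value on the eigenvectors of $H$. The following lemma, proved in Appendix \ref{a:pos}, is the central inequality of the paper.

\begin{lemma}\label{l:pos}
Let $\kappa>0$ and $\gamma\ge0$. If $q\ge\xi>0$, then $D(h)>0$ for every eigenvector $h$ of $H$. If $\xi=0$, then $D(h)\ge c|\bk|^2\|h\|^2$ for all $h$, with $c>0$.
\end{lemma}

By the second assertion, there are $C_0,k_0>0$ such that $\cM$ has a negative definite Hermitian part for $C_0\xi\le|\bk|\le k_0$. Lemma \ref{l:high} covers $|\bk|\ge k_0$. There remain finitely many values of $\bk/\xi$, and they do not depend on $\xi$. For each of them, either $q\ge\xi$ or $q=0$.

If $q\ge\xi$, the tridiagonal matrix $H$ has nonzero off-diagonal entries, hence simple eigenvalues. The eigenvalues of $\cM$ then have real parts $-D(h)+O(\xi^3)$, where $h$ runs over the unit eigenvectors of $H$. They are negative by Lemma \ref{l:pos}.

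If $q=0$, Lemma \ref{l:axis} makes $\cM$ triangular in the orthogonal basis $1,s_1,s_3\mp is_2$. Up to $O(\xi^3)$, its eigenvalues have real parts $-V_0k^2$, $-(W+\gamma)k^2$ and
\[
-(V+\gamma)(k^2\mp\xi k)-(W-c_4^2)\xi^2 .
\]
The last expression is minus \eqref{tilt}. At $k=0$ it is negative, and the first two eigenvalues are exactly zero. On the lattice $k\in(\xi/\ell)\mathbb Z$, the minimum of \eqref{tilt} is
\[
\frac{\xi^2}4(W-\gamma)\quad(\ell\text{ even}),\qquad \frac{\xi^2}4\Big(W-\gamma+\frac{V+\gamma}{\ell^2}\Big)\quad(\ell\text{ odd}).
\]
Since $V+W=4(W-c_4^2)>0$, we obtain (S) for $\gamma<\gamma_\ell$ and (U) for $\gamma>\gamma_\ell$.

\subsection{The spectrum in Theorem \ref{t:bulk}}

For part (i), we need an estimate that is uniform as $\bk\to0$. Set
\[
\cN(h)=|\bk|^2\|h\|^2+\xi^2(|p|^2+|u|^2).
\]
The coefficients of $D$ are continuous up to $\kappa=0$. The next lemma is also proved in Appendix \ref{a:pos}.

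\begin{lemma}\label{l:zero}
If $\kappa=0$ and $0\le\gamma<3/20$, then $D\ge c\,\cN$ for all $\xi,k,q$, with $c>0$.
\end{lemma}

Every monomial in $D$ is bounded by a multiple of $\cN$, except $\xi k\,r\phi$. We remove this one by a change of basis, in the spirit of the compensating functions of \cite{SK}.

Consider the $(r,\phi)$ block of $\partial_k\cM(\xi,0)$. It is triangular by Lemma \ref{l:axis}. Complex conjugation exchanges $\cL(\xi,\bk)$ and $\cL(\xi,-\bk)$, so its diagonal entries are purely imaginary. They equal $-ic_1+O(\xi)$ and $-ic_2+O(\xi)$. By Lemma \ref{l:D}, the remaining entry is $4\kappa\sigma(W+\gamma)\xi+O(\xi^2)$. For small $\kappa$, the difference $c_2-c_1$ is close to $1/2$. The block is therefore diagonalized exactly by
\[
Q=1+i\tau\,e_r\otimes e_\phi,\qquad \tau=\frac{4\kappa\sigma(W+\gamma)}{c_2-c_1}\,\xi+O(\xi^2),
\]
where $\tau$ is analytic in $\xi$.

Conjugation by $Q$ adds $\tau[H,e_r\otimes e_\phi]+O(\epsilon^3)$ to $\cM$. The Hermitian part of this commutator is
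\[
(c_1-c_2)k\,r\phi+\sigma q\,p\phi-c_4q\,ru .
\]
Hence $Q^{-1}\cM Q$ has Hermitian part $-\tilde D+\mathcal R$ with $\mathcal R=O(\epsilon^3)$. The form $\tilde D$ is obtained from $D$ by deleting the $r\phi$ term and changing two other coefficients by $O(\kappa)$. By Lemma \ref{l:zero}, $\tilde D\ge c\,\cN$ for small $\kappa$.

We now estimate the analytic remainder $\mathcal R$ block by block.
\begin{itemize}
\item The $(p,u)$ block is $O(\epsilon^3)$.
\item The off-diagonal blocks vanish for $q=0$, so they are $O(q\epsilon^2)$.
\item The $(r,\phi)$ block vanishes at $\bk=0$ by Lemma \ref{l:axis}. Its $k$-derivative vanishes there by the choice of $Q$. It is even in $q$, by conjugation with $R(\pi)$. So it is $O(\epsilon|\bk|^2)$.
\end{itemize}
Thus $|\mathcal R|\le C\epsilon\,\cN$, and $\mathcal R$ is absorbed for small $\epsilon$. Together with Lemma \ref{l:high}, this gives, for $\xi<\xi_0(\kappa,K)$,
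\begin{equation}\label{heat}
\|e^{t\cL(\xi,\bk)}\|\le Ce^{-c\min(|\bk|^2,1)t}\qquad\text{for all }\bk\in\R^3 .
\end{equation}
The mode $\bk=0$ was treated in the previous subsection. So (S) holds in every box.

For part (ii), we use homogeneity to evaluate $H$ and $D$ at $\xi=1$. Laplace's method gives $m_0=\frac1{2\kappa}+\frac1{16\kappa^2}+O(\kappa^{-3})$ and $m=\frac1{2\kappa}-\frac1{16\kappa^2}+O(\kappa^{-3})$. Hence $c_2-c_1\sim m^2/2$ as $\kappa\to\infty$. Fix a large $\kappa$, take $k=q^{3/2}$, and let $q\to0$.

After elimination of $(p,u)$, the two small eigenvalues of $H$ are those of a matrix $k\diag(2m-m_0,m)+O(q^2)$. For the first one, the eigenvector with $r=1$ satisfies
\[
u\sim-\frac{\sigma q}{c_4},\qquad \phi\sim\frac{\sigma q^2}{(c_2-c_1)k},\qquad p=O(q^{3/2}).
\]
On this eigenvector,
\[
\frac D{q^2}\longrightarrow d_0+\sigma^2\Big(1+\frac{4W}{m^2}-\frac{4\kappa W}m\Big)-\frac{2c_1(W+\gamma)}{c_2-c_1}.
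\]
As $\kappa\to\infty$, we have $d_0\to0$, $\sigma\to0$ and $c_1\to1$. By \eqref{coef}, the limit above is therefore negative for large $\kappa$. So $D$ is negative on an eigenvector for an open set of $(k,q)$. This set meets $\ell^{-1}\mathbb Z^2$ for all large $\ell$, which gives (U).

\subsection{The milling orbit}

We now write $f(t,x,A)=F(t,x,e^{-\xi x_2E'}AR(-\omega t))$. Let $\cE'$ be the derivative along $B\mapsto e^{\theta E'}B$, and set
\[
X=\xi v_2\cE'+\omega\cE,\qquad K'=\diag\big(\hat K(\xi e_2),1,\hat K(\xi e_2)\big).
\]
The operators $\cE$ and $\cE'$ commute, and both annihilate $v_2=B_{21}$. The equation for $F$ is autonomous. For $F$ independent of $x$, it reads $\partial_tF-XF+F=\rho_FM_U$, where $U$ is the polar factor of $K'J_F$. The moments used below are listed in Appendix \ref{a:mom}.

\medskip\noindent\textbf{Existence.}
Let $\bar F=(1-X)^{-1}M$ and $\Sigma=K'J_{\bar F}$. Conjugation by $R(\pi)$ preserves $X$, so $\Sigma$ commutes with $R(\pi)$. Hence $\Sigma$ is symmetric as soon as $\Sigma_{23}=\Sigma_{32}$. To first order in $(\xi,\omega)$,
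\[
\Sigma_{23}=c_1\omega,\qquad \Sigma_{32}=\xi\av{B_{12}B_{21}}-c_1\omega=-c_1(m\xi+\omega).
\]
The implicit function theorem gives a solution $\omega=-m\xi/2+O(\xi^2)$. As $\Sigma$ is close to $c_1\mathrm{Id}$, its polar factor is the identity. This completes the proof of Proposition \ref{p:exist}.

\medskip\noindent\textbf{Instability.}
The spatial mean of a solution of the linearized equation solves the linearized homogeneous equation, because the velocity $e^{\xi x_2E'}Be_1$ is divergence free in $x$. We act on test functions with frequencies $0,\pm1$ for both $\cE$ and $\cE'$. As in Section \ref{s:lin}, the operator is $\Pi-1-X+\Gamma\Pi$, now with $\Gamma1=0$ and
\[
\Gamma s_i=\sum_j(G^{-1})_{ij}\,s_j(K'B)-s_i,\qquad G=\frac{(\Tr\Sigma)\,\mathrm{Id}-\Sigma}{2c_1}.
\]
The first-order part of $\Gamma$ maps $\cH$ into $\cH$, so \eqref{red} still holds.

We restrict $\cM$ to the functions that are odd under conjugation by $R(\pi)$, that is, to $\mathrm{Span}\{s_2,s_3\}$. Translation invariance makes $\cE'\bar F$ a stationary solution of the linearized equation. It is close to $-2\kappa s_2M$, so this $2\times2$ matrix is singular. Its trace is therefore an eigenvalue, and we compute it up to $O(\xi^3)$.

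First, $\cE's_2=w_2:=(B_{11}+B_{33})/2$ and $\cE's_3=-B_{32}/2$. The matrix $\Pi X\Pi$ has zero diagonal, and to first order
\[
\Pi Xs_2=\xi\big(1-\tfrac74m\big)s_3,\qquad \Pi Xs_3=-\tfrac14\xi m\,s_2 .
\]
Next, let $w_3=(B_{11}+B_{22})/2$. We have $G_{23}=m\xi/4+O(\xi^2)$ and, up to $O(\xi^3)$,
\[
G_{22}=\hat K+\av{X^2w_2}/c_1,\qquad G_{33}=\tfrac12(1+\hat K)+\av{X^2w_3}/c_1 .
\]
Since $s_2(K'B)=\hat Ks_2$ and $\Pi s_3(K'B)=\frac12(1+\hat K)s_3$, the kernel drops out of the trace. We obtain
\begin{equation}\label{trace}
\Tr\cM=\sum_{j=2,3}\Big((X^2s_j,s_j)-\frac{\av{X^2w_j}}{c_1}\Big)+\frac m2\Big(1-\frac74m\Big)\xi^2+\frac{m^2}8\xi^2+O(\xi^3).
\end{equation}
Integration by parts gives $(\psi,s_j)=\av{\partial_j\psi}/c_1$, where $\partial_j$ is the left or the right derivative along rotations about $e_j$. For $j=2$ we take $\partial_2=\cE'$. It commutes with $X$, so the term $j=2$ vanishes. For $j=3$ we have
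\[
X^2s_3=\tfrac12(\xi^2B_{21}^2+\omega^2)B_{12}-\xi\omega B_{21}B_{33},\qquad
X^2w_3=-\tfrac12(\xi^2B_{21}^2B_{11}+\omega^2B_{22}).
\]
We take the right derivative, $\partial_3B_{i1}=B_{i2}$ and $\partial_3B_{i2}=-B_{i1}$. The term $j=3$ becomes
\[
\frac{\xi^2\av{B_{12}B_{21}B_{22}}-\xi\omega\av{B_{22}B_{33}}}{c_1}=\xi^2\Big(Y-m+\frac{m(1-m)}2\Big)+O(\xi^3).
\]
Inserting this in \eqref{trace} gives $\Tr\cM=(Y-\frac54m^2)\xi^2+O(\xi^3)=(W-c_4^2)\xi^2+O(\xi^3)$. This is positive by \eqref{coef}, so (U) holds.

\subsection{From the spectrum to the nonlinear equation}\label{s:nonlin}

For both states we work in the moving frame. This changes the $H^s$ norms by factors that are bounded uniformly in time, and it turns $\cO$ into a compact smooth manifold of equilibria. We take $s=2$, or $s=-4$ if $K$ is smooth. In both cases $\cG$ is smooth near $\cO$. For $s=2$ this holds because $H^2(\Omega)$ is an algebra, and for $s=-4$ because convolution with $K$ is smoothing. The transport group $\cS_t$ grows at most polynomially on every $H^s$. The equation thus defines a local semiflow $\Phi_t$, which is smooth with respect to the datum.

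\medskip\noindent\textbf{The semigroup in a box.}
Let $\cA=D\cG(\bar F)$. For $t>0$, the operator $\cA\cS_t\cA$ is compact. Indeed, it factors through finitely many maps $a\mapsto\int_{\mathbb S^2}a(x-tv)\chi(x,v)\,dv$ with $\chi$ smooth. Expanding $\chi$ in a Fourier series in $x$ reduces these maps to Fourier multipliers that vanish at infinity.

Iterating Duhamel's formula twice now writes $e^{tL}$ as $O(e^{-t/2})$ plus a strong integral of compact operators. This integral is compact, by dominated convergence along weakly null sequences. So $e^{tL}$ is quasi-compact. By \cite[Section V.3]{EN}, the spectrum of $L$ in $\re z\ge0$ has a finite-dimensional spectral subspace, and $e^{tL}$ decays exponentially on the invariant complement.

\medskip\noindent\textbf{Property (S) implies stability.}
The spectral subspace just described splits into Fourier modes. Its elements are smooth, by \eqref{DG} and the resolvent formula for $\cS_t$. On each mode, pairing with $\cY$ intertwines $L$ with the transpose of $\cL$. This pairing is injective on the spectral subspace, because a function that annihilates $\cY$ evolves by $e^{-t}\cS_t$. By (S), the subspace is therefore $\mathrm{Span}\{\bar F,\cE\bar F\}$.

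For $g$ of zero mass, $e^{tL}g$ thus converges exponentially to a vector tangent to $\cO$. We use Taylor's formula for $\Phi_T$ at $\bar F$, together with the roll symmetry. For a large fixed $T$, we get
\begin{equation}\label{contr}
\dist(\Phi_TF,\cO)\le\tfrac12\dist(F,\cO),\qquad \sup_{t\le T}\|\Phi_tF-F\|\le C\dist(F,\cO),
\end{equation}
for all $F$ near $\cO$ with the mass of $\bar F$. Iteration proves stability.

\medskip\noindent\textbf{The whole space.}
Estimate \eqref{heat} controls the moments that enter \eqref{DG}. By Plancherel's theorem and Duhamel's formula,
\[
\|e^{tL}g\|_{H^2}\le C(1+t)^{-3/4}\|g\|_{H^2\cap L^1_xL^2_B}.
\]
The remainder $\cG(\bar F+g)-\cG(\bar F)-\cA g$ is bounded by $C\|g\|_{H^2}^2$ in $H^2\cap L^1_xL^2_B$. Since $\int_0^t(1+t-t')^{-3/4}(1+t')^{-3/2}dt'\le C(1+t)^{-3/4}$, a continuity argument gives the decay stated in Theorem \ref{t:bulk}(i).

\medskip\noindent\textbf{Property (U) implies instability.}
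We follow the bootstrap of \cite{GS}, in a form that will also apply to particles. Let $\lambda>0$ be the largest real part of an eigenvalue. Let $j+1$ be the largest size of a Jordan block on $\re z=\lambda$, and put $\Lambda(t)=(1+t)^je^{\lambda t}$. Then $\|e^{tL}\|\le C\Lambda(t)$. There are an eigenvalue $z$ with $\re z=\lambda$, an eigenfunctional $\psi_0\ne0$ and a generalized eigenfunctional $\psi$ such that, in norm,
\begin{equation}\label{jordan}
\psi\,e^{tL}=t^je^{zt}(\psi_0+o(1)).
\end{equation}
Both functionals vanish on $\ker L$. Hence $|\psi(F'-\bar F)|\le C\|F'-\bar F\|^2$ for $F'\in\cO$.

Write $F-\bar F=g+g'$, where $g$ solves the linearized equation and $g'$ is the Duhamel integral of the quadratic remainder. Let $\lambda'=3\lambda/2$. Suppose that, for some time $T$ and constants $a,b>0$,
\begin{equation}\label{three}
|\psi(g_T)|\ge a\eta,\qquad\|g_T\|\le b\eta,\qquad\int_0^Te^{\lambda'(T-t)}\|g_t\|^2dt\le b\eta^2 .
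\end{equation}
The continuous function $\zeta(t)=e^{\lambda'(T-t)}\|g'_t\|$ vanishes at $t=0$ and satisfies $\zeta(t)\le Cb\eta^2+C\sup_{[0,t]}\zeta^2$. For small $\eta$, it follows that $\zeta\le2Cb\eta^2$ on $[0,T]$. If $\dist(F_T,\cO)\le\delta\le\eta$, applying $\psi$ gives $a\eta\le C_b\eta^2+C\delta$. This is false if we choose first $\eta$ and then $\delta$ small, in terms of $a$ and $b$ only.

For the kinetic equation, take $g_0=\varepsilon g^*$, where $g^*$ is smooth, real and of zero mass, and $\psi_0(g^*)\ne0$. Define $T$ by $\varepsilon\Lambda(T)=\eta$. Then \eqref{three} holds for small $\varepsilon$, with $a,b$ independent of $\eta$. The bootstrap keeps $\|F-\bar F\|=O(\eta)$ up to time $T$, so the solution exists that long. This completes the proofs of Theorems \ref{t:box}, \ref{t:bulk} and \ref{t:unst}.

\subsection{Proof of Theorem \ref{t:part}}\label{s:particles}

Dirac masses are bounded in $H^{-4}$, since $\Omega\times\SO_3$ has dimension six. In the moving frame, the empirical measure $F^N$ solves the kinetic equation with an additional term $d\mathfrak m_t$. Here $\mathfrak m$ is the compensated sum of the jumps. These have size $O(1/N)$ in $H^{-4}$ and total rate $N$.

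Fix $T$, and let $\mathfrak n_t=\int_0^te^{t'}\cS_{-t'}\,d\mathfrak m_{t'}$. Following \cite{Pin}, we use that the Hessian of $\cosh(\theta\|\cdot\|)$ on a Hilbert space is bounded by $\theta^2\cosh(\theta\|\cdot\|)$. It\^o's formula shows that $e^{-C\theta^2t/N}\cosh(\theta\|\mathfrak n_t\|)$ is a supermartingale on $[0,T]$ for $\theta\le N$. We optimize over $\theta$ and apply Gronwall's lemma. For every initial configuration near $\cO$ and every small $\rho>0$, this gives
\begin{equation}\label{conc}
\mathbb P\Big(\sup_{t\le T}\|F^N_t-\Phi_tF_0^N\|>\rho\Big)\le2e^{-cN\rho^2}.
\end{equation}
Moreover, $\mathbb E\|F_0^N-\bar F\|^2\le C/N$ for independent initial states.

\medskip\noindent\textbf{Stable case.}
We iterate over intervals of length $T$, as is done for rotators in \cite{BGP}. Let $\delta'$ be a small multiple of $\delta$. By \eqref{contr} and \eqref{conc}, a configuration within $\delta'$ of $\cO$ stays within $\delta$ during one interval and ends within $\delta'$, except with probability $2e^{-2cN}$ for some $c>0$. A union bound gives $T^N_\delta\ge e^{cN}$ with probability tending to one.

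The von Mises density is bounded below. In each unit of time, all agents therefore jump and end up with attitudes near $\mathrm{Id}$ with conditional probability at least $e^{-CN/2}$. Such a configuration is far from $\cO$, on which the mean of $A_{22}$ vanishes. Hence $T^N_\delta\le e^{CN}$ with probability tending to one.

\medskip\noindent\textbf{Unstable case.}
Use \eqref{conc} with $\rho=N^{-1/4}$, and the Lipschitz continuity of $\Phi_t$. With probability tending to one, $\|F^N_t-\bar F\|\le Ce^{Ct}N^{-1/4}$ for $t\le c\log N$. This proves the lower bound.

For the upper bound, define $T=O(\log N)$ by $\Lambda(T)=\eta\sqrt N$, and set
\[
g_t=e^{tL}(F_0^N-\bar F)+\int_0^te^{(t-t')L}d\mathfrak m_{t'} .
\]
The quadratic bound on the remainder holds for all empirical measures, since they and their images under $\cG$ are bounded in $H^{-4}$. It therefore suffices to prove \eqref{three} with probability at least $1-\alpha$, with $a,b$ independent of $\eta$.

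It\^o's isometry gives $\mathbb E\|g_t\|^2\le C\Lambda(t)^2/N\le C\eta^2e^{-2\lambda(T-t)}$. The last two bounds in \eqref{three} follow from Markov's inequality. By \eqref{jordan} and dominated convergence, $\eta^{-1}|\psi(g_T)|$ differs by $o(1)$ in $L^2$ from the modulus of
\[
\sqrt N\,\psi_0(F_0^N-\bar F)+\sqrt N\int_0^\infty e^{-zt}\psi_0(d\mathfrak m_t).
\]
Here $\psi_0\in H^4$ is a continuous function. It is not constant, since $\psi_0(\bar F)=0$. As $\bar F>0$, the first term converges in law to a nonzero Gaussian variable.

The second term has jumps $O(N^{-1/2})$, and its tails in time are uniformly small in $L^2$. On bounded intervals, its brackets converge in probability to deterministic limits, by \eqref{conc}. By the martingale central limit theorem \cite[Theorem 7.1.4]{EK}, applied conditionally on the initial state, it converges to a Gaussian variable independent of the first. The limit of the sum has no atom at zero. This gives the first bound in \eqref{three} for small $a$, and ends the proof. \qed

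\section{Conclusion and perspectives}\label{s:concl}

In dimension three, body-attitude coordination has stable twisted states, and the particle system keeps them for exponentially long times. Their stability is not determined by homotopy. It depends on the orientation of the twist relative to the motion, and on the balance between motion and sensing.

Our results are local, they assume a large pitch, and the limit $N\to\infty$ is taken in a fixed box. Several questions remain. We have not identified the state reached after a milling orbit breaks up. We have not located the noise level at which helical waves lose stability in $\R^3$, nor treated the borderline case $\gamma=\gamma_\ell$. In dimension $n\ge4$, it remains to find which states with one turn are stable.

\appendix

\section{Moments of the von Mises distribution}\label{a:mom}

Let $B$ be the rotation of angle $\theta$ about the axis $\nu$, and let $\vartheta=\sin^2(\theta/2)$. Under $M\,dB$, the axis is uniform on $\mathbb S^2$ and independent of $\vartheta$. The density of $\vartheta$ is proportional to $\vartheta^{1/2}(1-\vartheta)^{-1/2}e^{-4\kappa\vartheta}$. Rodrigues' formula gives $s_j=2\sqrt{\vartheta(1-\vartheta)}\,\nu_j$ and
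\begin{gather*}
y:=1-v_1=2\vartheta(1-\nu_1^2),\qquad w:=\tfrac12(B_{22}+B_{33})=1-\vartheta(1+\nu_1^2),\\
b_j:=\tfrac12(B_{1j}+B_{j1})=2\vartheta\nu_1\nu_j\quad(j=2,3).
\end{gather*}
Write $[g]=\av g/\sigma^2$. Then $[s_is_j\vartheta^lP(\nu)]$ is $3\vartheta_l$ times the spherical mean of $\nu_i\nu_jP$. The means of $\nu_1^2$, $\nu_1^4$, $\nu_1^2\nu_2^2$, $\nu_1^6$, $\nu_1^4\nu_2^2$, $\nu_1^2\nu_2^2\nu_3^2$ are $\frac13,\frac15,\frac1{15},\frac17,\frac1{35},\frac1{105}$. We obtain $m=\frac45\vartheta_1$, $Y=\frac{32}{35}\vartheta_2$, $S=\frac45(\vartheta_1-\vartheta_2)$ and
\begin{equation}\label{table}
\begin{aligned}
&[s_1^2y]=m,&&[s_1^2y^2]=Y,&&[s_1^2b_2^2]=[s_2^2b_2^2]=\tfrac38Y,\\
&[s_2^2y]=2m,&&[s_2^2y^2]=3Y,&&[s_3^2b_2^2]=\tfrac18Y,\\
&[s_1s_2b_2]=\tfrac12m,&&[s_1s_2b_2y]=\tfrac12Y,&&[s_1^2s_3^2]=[s_2^2s_3^2]=S,\\
&[s_3^2w]=1-\tfrac32m,&\quad&[s_3^2wy]=2m-2Y,&\quad&[s_3^4]=3S .
\end{aligned}
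\end{equation}
The indices $2$ and $3$ can be exchanged. By \eqref{ibp}, and by averaging over rotations of $\nu$ about $e_1$,
\begin{equation}\label{wid}
[w\,G(y)]=2\kappa[s_1^2G(y)],\qquad [(s_3^2-b_2^2)G(y)]=[w\,y\,G(y)].
\end{equation}
Since $B_{12}B_{21}=b_2^2-s_3^2$, these identities and permutations of the indices give
\[
\av{B_{12}B_{21}}=-c_1m,\qquad\av{B_{12}B_{21}B_{22}}=c_1(Y-m),\qquad\av{B_{22}B_{33}}=c_1(1-m).
\]

\begin{lemma}\label{l:ineq}
For all $\kappa\ge0$, we have $2\kappa m\le1$, $\ \frac35m^2\le W\le m^2$ and $S\ge\frac35m^2$.
\end{lemma}

\begin{proof}
Let a bar denote the average for the density that defines $\vartheta_j$. Let $U=4\kappa+\frac1{2(1-\vartheta)}$. Integration by parts gives $\overline{\vartheta U}=\frac52$ and $\overline{\vartheta^2U}=\frac72\vartheta_1$. Since $U\ge4\kappa$, we get $2\kappa m\le1$. Since $U$ increases, Chebyshev's inequality with weight $\vartheta$ gives $\frac72\vartheta_1^2\ge\frac52\vartheta_2$. This is $W\le m^2$.

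Let $I_j(\kappa)=\int_0^1\vartheta^{j+3/2}(1-\vartheta)^{1/2}e^{4\kappa(1-\vartheta)}d\vartheta$. In terms of rising factorials,
\[
\frac{I_j(\kappa)}{I_j(0)}=\sum_{l\ge0}\frac{(3/2)_l}{(j+4)_l}\frac{(4\kappa)^l}{l!}.
\]
Each term is log-convex in $j$, hence so is the sum. Thus $\vartheta_2/\vartheta_1^2$ is at least its value $\frac{28}{25}$ at $\kappa=0$. This is $W\ge\frac35m^2$.

Finally, $\vartheta_1$ and $\vartheta_2/\vartheta_1$ are means of $\vartheta$ under weights with a factor $e^{-4\kappa\vartheta}$, so they decrease with $\kappa$. They are therefore at most $\frac58$ and $\frac7{10}$. Hence $m\le\frac12$ and $S\ge\frac3{10}m\ge\frac35m^2$.
\end{proof}

\section{Proof of Lemma \ref{l:D}}\label{a:D}

Up to $O(\xi^3)$, we have $X=ik(1-2m)+iT-\xi\mathcal Z$, with the commuting operators
\[
T=-k(y-2m)+q(s_3+b_2),\qquad \mathcal Z=(y-m)\cE .
\]
We also have
\begin{gather*}
\cE s_1=w,\qquad \cE s_2=\tfrac12(s_3-b_2),\qquad\cE s_3=-\tfrac12(s_2+b_3),\\
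\cE^2s_1=-s_1,\qquad\cE^2s_2=\cE s_3,\qquad\cE^2s_3=-\cE s_2 .
\end{gather*}
With \eqref{table} and \eqref{wid}, this gives $\Pi(iT-\xi\mathcal Z)\Pi=iH$.

Let $\Delta=\diag(1,1,-1)$. The antiunitary map $\psi\mapsto\bar\psi(\Delta B\Delta)$ fixes our four basis vectors and commutes with $T$, $i\cE$ and $\Pi$. So $\cM_2$ is a real matrix, and we may take $r,p,u,\phi$ real. By \eqref{red},
\[
D=\|Th\|^2+2\xi\re(iT\mathcal Zh,h)-\xi^2(\mathcal Z^2h,h)-\|Hh\|^2-(\Gamma_2h,h),
\]
where $\Gamma_2$ is the quadratic part of $\Gamma$. Monomials that are odd in some $\nu_j$ have zero mean. For the others, \eqref{table} and \eqref{wid} give
\begin{align*}
\|Th\|^2={}&k^2\big[(V_0+(2m-m_0)^2)r^2+V(p^2+u^2)+Y\phi^2\big]-2kq(W-m^2)u\phi\\
&+q^2\big[(\sigma^2+d_0)r^2+(3S+\tfrac18Y)p^2+(S+\tfrac38Y)(u^2+\phi^2)\big],\\
\re(iT\mathcal Zh,h)={}&-k\,(Vpu+2\kappa\sigma Wr\phi)+q\big[(m-\tfrac12m^2-\tfrac32W)p\phi+\kappa\sigma Wru\big],\\
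-(\mathcal Z^2h,h)={}&W\phi^2+\tfrac32W(p^2+u^2).
\end{align*}
Finally, $\Gamma s_{ij}=(\mu_{ij}^{-1}-1)s_{ij}+\gamma(-|\bk|^2+2ik\xi\cE+\xi^2\cE^2)s_{ij}+O(\epsilon^4)$. The terms in $\gamma\xi^2$ cancel after projection, and
\[
(\Gamma_2h,h)=\xi^2W\big(\phi^2+\tfrac12(p^2+u^2)\big)-\gamma D_1 .
\]
Adding these expressions and subtracting $\|Hh\|^2$ gives the lemma. \qed

\section{Proofs of Lemmas \ref{l:pos} and \ref{l:zero}}\label{a:pos}

\begin{proof}[Proof of Lemma \ref{l:pos}]
The variance of $kry-\frac{qp}{2\sigma}(s_2^2+s_3^2)$ under $M\,dB$ is
\begin{equation}\label{var}
k^2V_0r^2-2kq\sigma(2m-m_0)rp+q^2(2S-\sigma^2)p^2\ge0 .
\end{equation}
After we subtract it from $D_0$, the coefficient of $q^2p^2$ is $S+Y/8=d-W/4>0$. Put $\beta=2W-m^2=V-W$. By Lemma \ref{l:ineq}, we have $\beta>0$ and $\beta^2<4Wd$. For $\xi=0$ and $\bk\ne0$, these facts show that $D_0$ is positive definite, while $D_1\ge0$. This is the second assertion.

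For the first, we may take $\xi=1$, $q\ge1$ and a real eigenvector. We eliminate the eigenvalue between rows two and four of $H$, and then between rows two and three. This gives
\begin{equation}\label{rel}
\sigma q\,r\phi=c_4(2kp\phi+qpu-u\phi),\qquad \sigma q\,ru=c_4(p^2-u^2+qp\phi).
\end{equation}
The first relation and $2\kappa m\le1$ imply
\begin{align}
-4\kappa\sigma k\,r\phi&=2\kappa m\Big[\Big(kp-\frac{k\phi}q-\frac u2\Big)^2-k^2p^2-\frac{k^2\phi^2}{q^2}-\frac{u^2}4\Big]\notag\\
&\ge-k^2p^2-k^2\phi^2-\frac{u^2}4 .\label{key}
\end{align}
Hence $D_1\ge(ku-p)^2+\frac34u^2+\phi^2\ge0$.

For $D_0$, put $\chi=q\phi$ and $\zeta=c_4(m-2\kappa W)$. By Lemma \ref{l:ineq}, $0\le\zeta\le m^2/2$. We use \eqref{var}, \eqref{key}, the second relation in \eqref{rel}, and $q\ge1$. Completing the squares in $k$, we get
\begin{align*}
D_0\ge{}&d_0r^2+\beta(kp-u)^2+W(ku-p)^2+\beta(ku-\chi/2)^2+\big(d-\tfrac54W+\tfrac34m^2+\zeta\big)u^2\\
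&+\big(d-\tfrac14\beta\big)\chi^2+\big(d-\tfrac14W-\tfrac14m^2-\zeta\big)p^2+(2d-2W-\zeta)\,p\chi .
\end{align*}
Lemma \ref{l:ineq} gives $d\ge\frac{29}{40}m^2+\frac38W$, so the coefficient of $u^2$ is positive.

The second line contains $d$ only through $d(\chi+p)^2$, so we may replace $d$ by this lower bound. The resulting form is affine in $(W,\zeta)$. It is therefore enough to check the four corners
\[
(W,\zeta)/m^2=(\tfrac35,0),\quad(\tfrac35,\tfrac12),\quad(1,0),\quad(1,\tfrac12).
\]
In units of $m^2/20$, the coefficients of $(\chi^2,p^2,p\chi)$ at these corners are
\[
(18,11,14),\qquad(18,1,4),\qquad(17,12,4),\qquad(17,2,-6).
\]
All four forms are positive definite. Hence $D_0>0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:zero}]
At $\kappa=0$ we have $m=\frac12$, $m_0=1$, $W=S=\frac3{20}$, $V=\frac15$, $V_0=\frac13$, $\sigma^2=d_0=\frac16$ and $d=\frac{19}{80}$. By homogeneity, take $\xi=1$. Let $g=80\gamma<12$ and $P=(16+g)(|k|-\frac12)^2+3-\frac g4$. Then
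\begin{align*}
80D\ge{}&k^2\big(\tfrac{80}3r^2+12\phi^2\big)+q^2\big(\tfrac{40}3r^2+19\phi^2+19u^2+\tfrac{80}3p^2\big)+P\,(p^2+u^2)\\
&-4|kq\,u\phi|-\tfrac{40}{\sqrt6}|q\,ru|-14|q\,p\phi| .
\end{align*}
Let $a=\max(1-2|k|,0)$, so that $1\le a+2|k|$. Young's inequality gives
\begin{align*}
\tfrac{40}{\sqrt6}|q\,ru|&\le12q^2r^2+6a^2u^2+20k^2r^2+14q^2u^2,\\
14|q\,p\phi|&\le9q^2\phi^2+6a^2p^2+9k^2\phi^2+22q^2p^2,\\
4|kq\,u\phi|&\le2k^2\phi^2+2q^2u^2 .
\end{align*}
After subtraction, the coefficients in the first two brackets remain positive. Moreover, $P\ge7a^2+(3-\frac g4)(1-a^2)$, and $P$ grows like $k^2$. Hence $P-6a^2\ge c(1+k^2)$, which proves the lemma.
\end{proof}

\end{document}
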